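\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rX}{\mathrm{X}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\mre}{\mathrm{e}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Xin}{\mathrm{X}_{\mathrm{init}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
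\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\ddt}{\frac{\rd}{\rd t}}
\DeclareMathOperator{\mdiv}{div}
\newcommand{\head}[1]{\par\medskip\noindent{\bfseries #1}}
\newcommand{\step}[2]{\par\medskip\noindent\emph{\underline{Step #1}: #2.}}

\begin{document}

\title[Strong solutions for a fully averaged poroelastic plate]
{A Fully Averaged Poroelastic Plate Coupled to Stokes Flow:
Strong Well-Posedness and Exponential Decay by Energy Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a regularized, fully averaged poroelastic Kirchhoff plate coupled to Stokes flow through a Beavers--Joseph--Saffman interface. We give a short proof of the theorem of Brandt, \v{C}ani\'c, Scharf and Tamba\v{c}a that this problem has a unique global strong solution, which decays exponentially when the data do. Lions' theorem supplies a weak solution, and an explicit Lyapunov functional gives its decay. Its regularity is then read off from three self-adjoint parabolic equations, taken one at a time. The proof needs no extrapolation spaces, no theory of operator matrices and no spectral analysis of the coupled system. It also removes the assumption of time regularity on the boundary pressure, and one of the two restrictions on the decay rate.
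\end{abstract}

\maketitle

\section{Introduction}

In this note we give a short proof of the strong well-posedness theorem for a fluid--poroelastic structure interaction (FPSI) problem introduced by Brandt, \v{C}ani\'c, Scharf and Tamba\v{c}a \cite{BCST:26}. The problem describes a viscous fluid bounded by a thin, permeable, elastic wall, such as a filtration membrane or the wall of a blood vessel. All unknowns of the wall are defined on its middle surface.

The main result of that paper, \cite[Thm.~5.13]{BCST:26}, concerns the model with Kelvin--Voigt damping in the plate and tangential diffusion of the pressure jump. It gives a unique global solution in the maximal $\rL^2$-regularity class, with exponentially weighted estimates. The proof starts from the sectoriality of the Neumann--Stokes operator. It adds the interface conditions by perturbation in an extrapolation scale, and the remaining unknowns by theorems on block operator matrices. It then locates the point spectrum and the essential spectrum, and finally lifts the boundary datum by an optimal regularity theorem for the nonstationary Stokes system. We show that energy estimates can replace all of these steps.

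In Section~\ref{sec:model} we state the problem. In Section~\ref{sec:weak} we write it in variational form. The slip condition is symmetric and nonnegative, and the couplings between plate, pressure jump and fluid are skew-symmetric. Lions' theorem therefore solves the whole system at once. A single Lyapunov functional then gives exponential stability, including the decay of four derivatives of the displacement.

In Section~\ref{sec:strong} we show that the weak solution is strong. Once the energy is under control, the system is triangular: the pressure jump, the plate velocity and the fluid velocity, in this order, each solve a self-adjoint parabolic equation whose right-hand side is already known to be square integrable. For the fluid this is so because a prescribed normal stress can be moved into the pressure.

Besides standard facts on Sobolev spaces, Korn's inequality and the solvability of the divergence equation, we use only the two textbook lemmas recalled in Appendix~\ref{sec:appendix}. No result of \cite{BCST:26} enters the proof.

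\section{Literature review}

The poroelastic plate equations were derived from the Biot system by Marciniak-Czochra and Mikeli\'c \cite{MCM:15}. For a multilayered structure containing such a plate and interacting with Stokes flow, weak solutions were constructed in \cite{BCMW:21} and semigroup solutions in \cite{ARW:26}. Strong solutions for fluids coupled to bulk porous media are studied in \cite{AGW:25,BHR:25,BHR:26}. The last of these papers treats a poro-viscoelastic medium and, like \cite{BCST:26}, relies on boundary perturbation and on the essential spectrum. For the fully averaged plate, the proof in \cite{BCST:26} is the only one we know.

The model, the theorem and the formal energy balance are due to \cite{BCST:26}, and each device that we use has a history. Treating a strongly damped wave equation by an elliptic form on a product space is the approach of Mugnolo \cite{Mug:08}; see also \cite[Ch.~XVIII]{DL:92}. Perturbing the energy by the product of displacement and velocity is classical \cite{HZ:88}, and recovering missing damping through the coupling to a diffusive variable is familiar from thermoelastic plates \cite{AL:98}. The variable $y$ in \eqref{eq:y} adapts a change of variables of Andrews \cite{And:80} and Pego \cite{Peg:87} in viscoelasticity.

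Moving a normal stress into the pressure is standard for free surface flows \cite{Bea:81}, and a related elimination of the pressure is used for FPSI in \cite{AGW:25,ARW:26}. Bothe, K\"ohne and Pr\"uss \cite{BKP:13} showed that, for the Stokes system alone, a normal stress datum needs no time regularity. Lemma~\ref{lem:stokes} is a classical type of estimate \cite{SS:73,Bea:81}; we include its proof, which is short in a flat layer.

\medskip

The contributions of this note are the following.
\begin{itemize}
\item \textbf{Proof:} We combine these devices into a direct and self-contained proof of \cite[Thm.~5.13]{BCST:26}.
\item \textbf{Boundary data:} The boundary pressure need only lie in $\rL^2(\R_+;\rH^{1/2})$, and this condition is necessary. The further assumption $\rH^{1/4}(\R_+;\rL^2)$ is dropped.
\item \textbf{Decay rate:} Every rate below that of the homogeneous problem is allowed. The spectral bound of the Neumann--Stokes operator plays no role.
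\end{itemize}

\section{The model problem}\label{sec:model}

Let $\Gamma=\R^2/\mathbb{Z}^2$ and $\Omega=\Gamma\times(-1,0)$, so that all functions are horizontally periodic. We identify $\Gamma$ with the top of $\Omega$, whose outer normal is $\bn=(0,0,1)$, and write $\Gamma_b$ for the bottom. The unknowns on $\Gamma$ are the plate displacement $w$, its velocity $v$, the jump $p$ of the pore pressure and the averaged pore pressure $r$. The pressure $g$ on the upper face of the plate is given. In \cite{BCST:26}, the functions $p$, $r$, $g$ are called $[q]$, $\overline q$, $q^+$.

The fluid has velocity $\bu$, pressure $\pi$ and stress $\bsigma(\bu,\pi)=2\mu_f\bD(\bu)-\pi\bI$, where $\bD(\bu)$ is the symmetric gradient. We put
\[
u_n=u_3|_\Gamma,\qquad \bu_\tau=(u_1,u_2,0)|_\Gamma,\qquad \Delta=\del_1^2+\del_2^2,\qquad B=1+\tfrac1{12}\Delta .
\]

\head{The regularized equations.}
Fix positive constants $\gamma,\eps_1,\eps_2,\mu_f,\beta$. The system of \cite[Sec.~5]{BCST:26} for $U=(w,v,p,r,\bu)$ and $\pi$ is
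\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
\del_t w&=v &&\text{on }\R_+\times\Gamma,\\
\del_t v+\eps_1\Delta^2v&=-\Delta^2w-\gamma w-Bp &&\text{on }\R_+\times\Gamma,\\
\del_t p-\eps_2\Delta p&=12\,(Bv-4p-6r-u_n+6g) &&\text{on }\R_+\times\Gamma,\\
\del_t r&=-6p-12r+12g &&\text{on }\R_+\times\Gamma,\\
\del_t\bu&=\mdiv\bsigma(\bu,\pi),\qquad \mdiv\bu=0 &&\text{in }\R_+\times\Omega.
\end{aligned}
\right.
\end{equation}

\head{Coupling, boundary and initial conditions.}
These are
\begin{equation}\label{eq:bc}
\bsigma(\bu,\pi)\bn=(p-g)\bn-\beta\bu_\tau\ \text{ on }\Gamma,\qquad
\bu=0\ \text{ on }\Gamma_b,\qquad U(0)=U_0 .
\end{equation}

\head{Notation.}
All spaces are real. The symbols $\rL^2$ and $\rH^s$ without a domain refer to the torus $\Gamma$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $\rL^2(\Gamma)$, and add the subscript $\Omega$ for those of $\rL^2(\Omega)$. Let
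\[
W=\{\bphi\in\rH^1(\Omega)^3:\bphi|_{\Gamma_b}=0\},\qquad V=\{\bphi\in W:\mdiv\bphi=0\}.
\]
Let $\rL^2_\sigma$ be the closure of $V$ in $\rL^2(\Omega)^3$, and $\bP$ the orthogonal projection onto it. We use four spaces of states:
\begin{align*}
\cH&=\rH^2\times\rL^2\times\rL^2\times\rL^2\times\rL^2_\sigma, &
\cV&=\rH^2\times\rH^2\times\rH^1\times\rL^2\times V,\\
\rX_0&=\rH^4\times\rL^2\times\rL^2\times\rL^2\times\rL^2_\sigma, &
\Xin&=\rH^4\times\rH^2\times\rH^1\times\rL^2\times V=\rX_0\cap\cV .
\end{align*}
The maximal regularity space $\E$, with its natural norm, consists of all $U$ such that
\begin{equation}\label{eq:E}
\begin{gathered}
w\in\rH^1(\R_+;\rH^4),\qquad v\in\rH^1(\R_+;\rL^2)\cap\rL^2(\R_+;\rH^4),\\
p\in\rH^1(\R_+;\rL^2)\cap\rL^2(\R_+;\rH^2),\qquad r\in\rH^1(\R_+;\rL^2),\\
\bu\in\rH^1(\R_+;\rL^2_\sigma)\cap\rL^2(\R_+;\rH^2(\Omega)^3).
\end{gathered}
\end{equation}
A \emph{strong solution} is a pair $(U,\pi)$ that satisfies \eqref{eq:system}--\eqref{eq:bc} almost everywhere and, on every bounded interval $(0,t_0)$, has the regularity \eqref{eq:E} and $\pi\in\rL^2(0,t_0;\rH^1(\Omega))$. The subscript ``$\loc$'' also refers to these intervals. Constants $C$ do not depend on $t$, $U_0$ or $g$.

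\section{Weak solutions}\label{sec:weak}

In this section we solve the problem in the energy space and show that the homogeneous problem is exponentially stable.

\subsection{Weak formulation and energy identity}

The forms
\[
a(\bu,\bphi)=2\mu_f(\bD(\bu),\bD(\bphi))_\Omega+\beta(\bu_\tau,\bphi_\tau),\qquad
b(w,\tilde w)=(\Delta w,\Delta\tilde w)+\gamma(w,\tilde w)
\]
are equivalent inner products on $W$ and $\rH^2$, by Korn's inequality and by Fourier series, respectively. We give $\cH$ the inner product
\[
(U,\tilde U)_\cH=b(w,\tilde w)+(v,\tilde v)+\tfrac1{12}(p,\tilde p)+(r,\tilde r)+(\bu,\tilde\bu)_\Omega .
\]
Dissipation and coupling are described by two bounded forms on $\cV$:
\begin{align*}
d(U,\tilde U)&=\eps_1(\Delta v,\Delta\tilde v)+\tfrac{\eps_2}{12}(\nabla p,\nabla\tilde p)+(p,\tilde p)+3(p+2r,\tilde p+2\tilde r)+a(\bu,\tilde\bu),\\
s(U,\tilde U)&=b(w,\tilde v)+(p,B\tilde v-\tilde u_n).
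\end{align*}
Directly from the definitions,
\begin{equation}\label{eq:garding}
\|U\|_\cV^2\le C\bigl(d(U,U)+\|U\|_\cH^2\bigr).
\end{equation}

\head{The normal stress as a body force.}
Fix a bounded linear right inverse $E\colon\rH^{1/2}\to\rH^1(\Omega)$ of the trace on $\Gamma$. By the divergence theorem,
\begin{equation}\label{eq:normal}
(h,\varphi_n)=(\nabla Eh,\bphi)_\Omega\qquad\text{for all }h\in\rH^{1/2},\ \bphi\in V.
\end{equation}
Hence $Fg\coloneqq(0,0,72g,12g,-\bP\nabla Eg)$ satisfies
\begin{equation}\label{eq:F}
(Fg,\tilde U)_\cH=(g,6\tilde p+12\tilde r-\tilde u_n)\quad\text{for }\tilde U\in\cV,
\qquad \|Fg\|_{\rX_0}\le C\|g\|_{\rH^{1/2}}.
\end{equation}

\begin{defn}
Let $U_0\in\cH$ and $g\in\rL^2_\loc(\rH^{1/2})$. A \emph{weak solution} is a function $U\in\rL^2_\loc(\cV)\cap\rC([0,\infty);\cH)$ with $U(0)=U_0$ such that, in the sense of distributions in time,
\begin{equation}\label{eq:weak}
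\ddt(U,\tilde U)_\cH+d(U,\tilde U)+s(U,\tilde U)-s(\tilde U,U)=(Fg,\tilde U)_\cH
\qquad\text{for all }\tilde U\in\cV .
\end{equation}
\end{defn}

Every strong solution is a weak solution. To see this, pair the first equation of \eqref{eq:system} with $\tilde w$ in the inner product $b$, pair the others with $\tilde v$, $\tilde p/12$, $\tilde r$, $\tilde\bu$ in $\rL^2$, and integrate by parts using \eqref{eq:bc}.

Conversely, take $\tilde U$ in \eqref{eq:weak} with only one nonzero component. This shows that a weak solution satisfies the first four equations of \eqref{eq:system} in their variational form, so that $w\in\rH^1_\loc(\rH^2)$ and $v,p,r\in\rH^1_\loc(\rH^{-2})$. By \eqref{eq:normal}, it also satisfies
\begin{equation}\label{eq:fluid}
\ddt(\bu,\bphi)_\Omega+a(\bu,\bphi)=(\nabla E(p-g),\bphi)_\Omega\qquad\text{for all }\bphi\in V.
\end{equation}

\begin{prop}\label{prop:weak}
For $U_0\in\cH$ and $g\in\rL^2_\loc(\rH^{1/2})$ there is exactly one weak solution. Writing $T(t)U_0$ for the solution with $g=0$, we have
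\begin{gather}
\frac12\ddt\|U\|_\cH^2+d(U,U)=(Fg,U)_\cH,\label{eq:energy}\\
U(t)=T(t)U_0+\int_0^tT(t-t')Fg(t')\,\rd t'.\label{eq:duhamel}
\end{gather}
\end{prop}

\begin{proof}
The two terms containing $s$ in \eqref{eq:weak} cancel when $\tilde U=U$. By \eqref{eq:garding}, Lions' theorem (Lemma~\ref{lem:lions}) applies.
\end{proof}

\subsection{Exponential stability}

The dissipation does not control $w$ or the mean of $v$, and the energy contains only two derivatives of $w$. We add one term to the energy for each of these two defects.

\begin{prop}\label{prop:decay}
The operators $T(t)$ form a strongly continuous semigroup on $\rX_0$, and there are $M,\mu_0>0$ such that
\begin{equation}\label{eq:decay}
\|T(t)U_0\|_{\rX_0}\le M\mre^{-\mu_0t}\|U_0\|_{\rX_0}\qquad\text{for all }U_0\in\rX_0,\ t\ge0 .
\end{equation}
\end{prop}

\begin{proof}
Let $U(t)=T(t)U_0$ with $U_0\in\rX_0$. Write $m(f)=\int_\Gamma f$ for the mean, and put
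\[
\cD=d(U,U),\qquad \cN=b(w,w)+m(v)^2 .
\]
Since $\|v-m(v)\|_{\rH^2}\le C\|\Delta v\|$, we have
\begin{equation}\label{eq:DN}
\|v-m(v)\|_{\rH^2}^2+\|p\|_{\rH^1}^2+\|r\|^2+\|\bu\|_{\rH^1(\Omega)}^2\le C\cD,
\qquad \|U\|_\cV^2\le C(\cD+\cN).
\end{equation}

\step{1}{The undamped components}
Let $\cK=(v,w)-\frac16m(p)m(v)$, so that $|\cK|\le C\|U\|_\cH^2$. Testing the second and third equations of \eqref{eq:system} with the constant $1$ gives
\[
m(v)'=-m(\gamma w+p),\qquad m(p)'=12\,m(v-4p-6r-u_n).
\]
The product rule applies to $(v,w)$, because $v\in\rH^1_\loc(\rH^{-2})$ and $w\in\rH^1_\loc(\rH^2)$. Using $\|v\|^2=\|v-m(v)\|^2+m(v)^2$, we find
\begin{align*}
\cK'={}&-\cN+\|v-m(v)\|^2-\eps_1(\Delta v,\Delta w)-(p,Bw)\\
&+2\,m(4p+6r+u_n)\,m(v)+\tfrac16m(p)\,m(\gamma w+p).
\end{align*}
By \eqref{eq:DN} and the trace theorem, each term after the first is at most $C\cD^{1/2}(\cD+\cN)^{1/2}$. Therefore
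\begin{equation}\label{eq:K}
\cK'\le-\tfrac12\cN+C\cD .
\end{equation}

\step{2}{Four derivatives of the displacement}
Let
\begin{equation}\label{eq:y}
y=\eps_1\Delta^2w+v+\frac{p}{12\eps_2}\ \in\rH^1_\loc(\rH^{-2}).
\end{equation}
Divide the third equation of \eqref{eq:system} by $12\eps_2$ and add it to the second. The terms $\frac1{12}\Delta p$ cancel, and $\eps_1\Delta^2v=\del_t(\eps_1\Delta^2w)$. Expressing the remaining term $\Delta^2w$ through $y$, we obtain
\[
y'+\frac{y}{\eps_1}=R,\qquad
R\coloneqq\frac1{\eps_1}\Bigl(v+\frac p{12\eps_2}\Bigr)-\gamma w-p+\frac1{\eps_2}(Bv-4p-6r-u_n).
\]
Here $\|R\|\le C\|U\|_\cV$ and $y(0)\in\rL^2$. Solving this ordinary differential equation shows that $y\in\rH^1_\loc(\rL^2)$. Pairing it with $2y$ then gives
\begin{equation}\label{eq:yest}
(\|y\|^2)'\le-\eps_1^{-1}\|y\|^2+C(\cD+\cN).
\end{equation}
By \eqref{eq:y}, $\Delta^2w$ is continuous in time with values in $\rL^2$. Thus $U\in\rC([0,\infty);\rX_0)$, and $\|U\|_\cH^2+\|y\|^2$ is equivalent to $\|U\|_{\rX_0}^2$.

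\step{3}{The Lyapunov functional}
For $\delta\in(0,1)$ put $\cL=\|U\|_\cH^2+\delta\cK+\delta^2\|y\|^2$. By \eqref{eq:energy}, \eqref{eq:K} and \eqref{eq:yest},
\[
\cL'\le-(2-C\delta)\,\cD-\delta\bigl(\tfrac12-C\delta\bigr)\cN-\delta^2\eps_1^{-1}\|y\|^2 ,
\]
with $C$ independent of $\delta$. Fix $\delta$ so small that both brackets are positive and $\delta|\cK|\le\frac12\|U\|_\cH^2$. Then $\cL$ is equivalent to $\|U\|_{\rX_0}^2$, and \eqref{eq:DN} gives $\cL'\le-2\mu_0\cL$ for some $\mu_0>0$. This proves \eqref{eq:decay}.
\end{proof}

\section{Strong solutions}\label{sec:strong}

In this section we show that the weak solution is strong when $U_0\in\Xin$.

\head{Outline of the proof strategy.}
The decay estimate and the energy identity bound the solution in $\rL^2(\R_+;\Xin)$. This makes the right-hand sides of the equations for $p$ and $\bu$ square integrable. The resulting regularity of $p$ does the same for the equation for $v$. The second derivatives of $\bu$ and the fluid pressure come from a stationary estimate, which we prove first.

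\subsection{The stationary Stokes problem}

\begin{lem}\label{lem:stokes}
Let $\bff\in\rL^2(\Omega)^3$, and let $\bu\in V$ satisfy $a(\bu,\bphi)=(\bff,\bphi)_\Omega$ for all $\bphi\in V$. Then $\bu\in\rH^2(\Omega)^3$, and there is $\pi\in\rH^1(\Omega)$, depending linearly on $\bff$, such that
\[
-\mdiv\bsigma(\bu,\pi)=\bff\ \text{ in }\Omega,\qquad
\bsigma(\bu,\pi)\bn=-\beta\bu_\tau\ \text{ on }\Gamma,
\]
and $\|\bu\|_{\rH^2(\Omega)}+\|\pi\|_{\rH^1(\Omega)}\le C\|\bff\|_\Omega$.
\end{lem}

\begin{proof}
On the cube $(0,1)^2\times(-1,0)$, every $\rL^2$ function of mean zero is the divergence of an $\rH^1_0$ field \cite[Ch.~I, Cor.~2.4]{GR:86}. Also $\mdiv((1+x_3)\bn)=1$. Hence $\mdiv\colon W\to\rL^2(\Omega)$ is onto, and its adjoint is an isomorphism from $\rL^2(\Omega)$ onto the annihilator of $V$ in $W'$. So there is a unique $\pi\in\rL^2(\Omega)$ with
\begin{equation}\label{eq:mixed}
a(\bu,\bphi)-(\pi,\mdiv\bphi)_\Omega=(\bff,\bphi)_\Omega\qquad\text{for all }\bphi\in W.
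\end{equation}
Taking $\bphi=\bu$, and then using this isomorphism, shows that every solution $(\bu,\pi)\in V\times\rL^2(\Omega)$ of \eqref{eq:mixed} obeys
\[
\|\bu\|_{\rH^1(\Omega)}+\|\pi\|_\Omega\le C\|\bff\|_{W'} .
\]

Equation \eqref{eq:mixed} is invariant under horizontal translations, so this bound applies to horizontal difference quotients of $(\bu,\pi,\bff)$. Those of $\bff$ have norm at most $\|\bff\|_\Omega$ in $W'$. Consequently
\[
\|\del_i\bu\|_{\rH^1(\Omega)}+\|\del_i\pi\|_\Omega\le C\|\bff\|_\Omega,\qquad i=1,2.
\]
The remaining derivatives are bounded, in this order, by the distributional identities
\begin{gather*}
\del_3^2u_3=-\del_3(\del_1u_1+\del_2u_2),\qquad
\del_3\pi=f_3+\mu_f(\Delta+\del_3^2)u_3,\\
\mu_f\del_3^2u_i=\del_i\pi-f_i-\mu_f\Delta u_i,\qquad i=1,2,
\end{gather*}
which follow from $\mdiv\bu=0$ and \eqref{eq:mixed}. Integrating by parts in \eqref{eq:mixed} now gives the equation and the boundary condition.
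\end{proof}

\subsection{Main result: global strong well-posedness and exponential decay}

\begin{thm}\label{thm:main}
Let $\mu_0>0$ be any number for which \eqref{eq:decay} holds with some $M$, and let $0\le\mu<\mu_0$. Suppose that
\[
U_0\in\Xin\qquad\text{and}\qquad \mre^{\mu t}g\in\rL^2(\R_+;\rH^{1/2}).
\]
Then \eqref{eq:system}--\eqref{eq:bc} has a unique strong solution $(U,\pi)$ on $[0,\infty)$. It satisfies $\mre^{\mu t}U\in\E$ and $U\in\rC([0,\infty);\Xin)$, and
\begin{multline*}
\|\mre^{\mu t}U\|_\E+\|\mre^{\mu t}\pi\|_{\rL^2(\R_+;\rH^1(\Omega))}+\sup_{t\ge0}\mre^{\mu t}\|U(t)\|_{\Xin}\\
\le C\bigl(\|U_0\|_{\Xin}+\|\mre^{\mu t}g\|_{\rL^2(\R_+;\rH^{1/2})}\bigr).
\end{multline*}
\end{thm}

\begin{proof}
Let $U$ be the weak solution. A hat denotes multiplication by $\mre^{\mu t}$. We call a function \emph{controlled} in a space if it belongs to that space and its norm is at most $C(\|U_0\|_{\Xin}+\|\hat g\|_{\rL^2(\R_+;\rH^{1/2})})$.

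\step{1}{Weighted energy bounds}
By \eqref{eq:duhamel}, \eqref{eq:decay} and \eqref{eq:F},
\[
\|\hat U(t)\|_{\rX_0}\le M\mre^{-(\mu_0-\mu)t}\|U_0\|_{\rX_0}
+C\int_0^t\mre^{-(\mu_0-\mu)(t-t')}\|\hat g(t')\|_{\rH^{1/2}}\,\rd t' .
\]
By Young's convolution inequality, $\hat U$ is controlled in $\rL^2(\R_+;\rX_0)$. The energy identity \eqref{eq:energy} becomes
\[
\frac12\ddt\|\hat U\|_\cH^2+d(\hat U,\hat U)=(\mu\hat U+F\hat g,\hat U)_\cH .
\]
Integrating and using \eqref{eq:garding}, we see that $\hat U$ is also controlled in $\rL^2(\R_+;\cV)$, and hence in $\rL^2(\R_+;\Xin)$.

\step{2}{Three parabolic equations}
Let $S$ be the self-adjoint operator in $\rL^2_\sigma$ associated with the form $a$ on $V$. By \eqref{eq:system} and \eqref{eq:fluid}, the following equations hold in variational form:
\begin{align}
\del_t\hat p+\eps_2(1-\Delta)\hat p&=(\mu+\eps_2)\hat p+12\,(B\hat v-4\hat p-6\hat r-\hat u_n+6\hat g),\label{eq:P}\\
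\del_t\hat v+\eps_1(1+\Delta^2)\hat v&=(\mu+\eps_1)\hat v-\Delta^2\hat w-\gamma\hat w-B\hat p,\label{eq:V}\\
\del_t\hat\bu+S\hat\bu&=\mu\hat\bu+\bP\nabla E(\hat p-\hat g).\label{eq:U}
\end{align}
Their initial values lie in the respective form domains $\rH^1$, $\rH^2$ and $V$. We apply Lemma~\ref{lem:symmetric} to each equation in turn. By Fourier series, the first two operators have domains $\rH^2$ and $\rH^4$.
\begin{itemize}
\item By Step 1, the right-hand side of \eqref{eq:P} is controlled in $\rL^2(\R_+;\rL^2)$. So $\hat p$ is controlled in $\rH^1(\R_+;\rL^2)\cap\rL^2(\R_+;\rH^2)$.
\item By this and Step 1, the right-hand side of \eqref{eq:V} is controlled in $\rL^2(\R_+;\rL^2)$. So $\hat v$ is controlled in $\rH^1(\R_+;\rL^2)\cap\rL^2(\R_+;\rH^4)$.
\item By Step 1, the right-hand side of \eqref{eq:U} is controlled in $\rL^2(\R_+;\rL^2_\sigma)$. So $\hat\bu$ is controlled in $\rH^1(\R_+;\rL^2_\sigma)$.
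\end{itemize}
The same lemma shows that $(\hat p,\hat v,\hat\bu)$ is continuous in $\rH^1\times\rH^2\times V$, with controlled supremum. Finally,
\[
\del_t\hat w=\mu\hat w+\hat v,\qquad \del_t\hat r=(\mu-12)\hat r-6\hat p+12\hat g ,
\]
so $(\hat w,\hat r)$ is controlled in $\rH^1(\R_+;\rH^4\times\rL^2)$. In particular $\hat U$ is continuous in $\Xin$, with controlled supremum.

\step{3}{The fluid pressure and the coupling condition}
By \eqref{eq:U}, for almost every $t$ we have $a(\hat\bu,\bphi)=(\bff,\bphi)_\Omega$ for all $\bphi\in V$, where
\[
\bff=\nabla E(\hat p-\hat g)-(\del_t-\mu)\hat\bu
\]
is controlled in $\rL^2(\R_+;\rL^2(\Omega)^3)$. By Lemma~\ref{lem:stokes}, $\hat\bu$ is controlled in $\rL^2(\R_+;\rH^2(\Omega)^3)$, and the associated pressure $\pi_1$ is controlled in $\rL^2(\R_+;\rH^1(\Omega))$. So is $\hat\pi\coloneqq\pi_1-E(\hat p-\hat g)$. Since $\bsigma(\hat\bu,\hat\pi)=\bsigma(\hat\bu,\pi_1)+E(\hat p-\hat g)\bI$, we get
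\[
\mdiv\bsigma(\hat\bu,\hat\pi)=(\del_t-\mu)\hat\bu\ \text{ in }\Omega,\qquad
\bsigma(\hat\bu,\hat\pi)\bn=(\hat p-\hat g)\bn-\beta\hat\bu_\tau\ \text{ on }\Gamma .
\]
Thus $U$ and $\pi=\mre^{-\mu t}\hat\pi$ form a strong solution with the stated estimate.

\step{4}{Uniqueness}
A strong solution is a weak solution, so $U$ is unique by Proposition~\ref{prop:weak}. Then \eqref{eq:system} determines $\nabla\pi$, and \eqref{eq:bc} determines the trace of $\pi$ on $\Gamma$.
\end{proof}

\begin{rem}[Comparison with the original statement]
Theorem~\ref{thm:main} contains \cite[Thm.~5.13]{BCST:26}. That theorem has the same initial data and solution class, but it measures $\mre^{\mu t}g$ in the stronger norm of $\rH^{1/4}(\R_+;\rL^2)\cap\rL^2(\R_+;\rH^{1/2})$. It also requires $\mu<\min\{\mu_0,\mu_1\}$. There $-\mu_1$ is the spectral bound of the Neumann--Stokes operator, and $\mu_0$ is a decay rate in $\rX_0$ of the semigroup that gives the strong solutions with $g=0$. By uniqueness, that semigroup agrees with $T(t)$ on $\Xin$, which is dense in $\rX_0$. Hence every $\mu_0$ allowed there satisfies \eqref{eq:decay}.

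Our hypothesis on $g$ is necessary for the regularity of $(U,\pi)$ stated in Theorem~\ref{thm:main}, because $g=p-\bsigma(\bu,\pi)\bn\cdot\bn$ on $\Gamma$.
\end{rem}

\begin{rem}[Sectoriality]
Take $\mu=0$ and $U_0=0$, and replace $Fg$ in \eqref{eq:weak} by any element of $\rL^2(\R_+;\rX_0)$. Steps 1 and 2 apply as before and give $U\in\rH^1(\R_+;\rX_0)$. This is maximal $\rL^2$-regularity. It implies that $T(t)$ is analytic on $\rX_0$ \cite[Prop.~3.5.2]{PS:16}, and hence maximal regularity for every time exponent in $(1,\infty)$ \cite{dSi:64}. These properties, which are the tools of \cite{BCST:26}, are here consequences of the proof.
\end{rem}

\section{Conclusion}

Strong well-posedness of the regularized problem rests on three features of the equations. The coupling is skew-symmetric in the energy space, it passes damping on to the undamped components, and it is triangular at the level of the highest derivatives. Each feature is used through an elementary estimate.

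The argument is tied to $\rL^2$-based spaces and to $\gamma,\eps_1,\eps_2>0$, which is the setting of \cite[Thm.~5.13]{BCST:26}. It does not address other spatial integrability exponents or the problem without regularization.

\appendix

\section{Supplemental material}\label{sec:appendix}

We recall two classical facts. Let $Z\hookrightarrow Y$ be real separable Hilbert spaces with dense embedding, and let $c$ be a bounded bilinear form on $Z$. By a solution of
\begin{equation}\label{eq:abstract}
\ddt(x,\varphi)_Y+c(x,\varphi)=(f,\varphi)_Y\quad\text{for all }\varphi\in Z,\qquad x(0)=x_0,
\end{equation}
we mean a function $x\in\rL^2_\loc(Z)\cap\rC([0,\infty);Y)$ that satisfies it in the sense of distributions in time.

\begin{lem}[J.-L.~Lions]\label{lem:lions}
Suppose that $\|\varphi\|_Z^2\le C(c(\varphi,\varphi)+\|\varphi\|_Y^2)$ for all $\varphi\in Z$. For $x_0\in Y$ and $f\in\rL^2_\loc(Y)$, problem \eqref{eq:abstract} has a unique solution. The function $\|x\|_Y^2$ is locally absolutely continuous, and
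\[
\frac12\ddt\|x\|_Y^2+c(x,x)=(f,x)_Y .
\]
The solution operators $T(t)$ for $f=0$ form a strongly continuous semigroup on $Y$, and in general $x(t)=T(t)x_0+\int_0^tT(t-t')f(t')\,\rd t'$.
\end{lem}

\begin{proof}
For existence, uniqueness and the identity, see \cite[Thm.~10.9]{Bre:11} and \cite[Ch.~XVIII]{DL:92}. Uniqueness gives the semigroup law. By the identity and Gronwall's inequality, $x_0\mapsto T(\cdot)x_0$ is bounded from $Y$ to $\rC([0,t_0];Y)\cap\rL^2(0,t_0;Z)$ for each $t_0>0$. The last formula therefore defines a function in this space. By Fubini's theorem, that function satisfies the time-integrated form of \eqref{eq:abstract}.
\end{proof}

\begin{lem}\label{lem:symmetric}
Suppose that the embedding $Z\hookrightarrow Y$ is compact and that $c$ is an equivalent inner product on $Z$, with associated self-adjoint operator $A$ in $Y$. If $x_0\in Z$ and $f\in\rL^2(\R_+;Y)$, then the solution of \eqref{eq:abstract} lies in $\rC([0,\infty);Z)$, satisfies $x'+Ax=f$ almost everywhere, and obeys
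\[
\|x\|_{\rH^1(\R_+;Y)}+\|Ax\|_{\rL^2(\R_+;Y)}+\sup_{t\ge0}\|x(t)\|_Z
\le C\bigl(\|x_0\|_Z+\|f\|_{\rL^2(\R_+;Y)}\bigr).
\]
\end{lem}

\begin{proof}
Expand $x$ and $f$ in an orthonormal eigenbasis of $A$, with eigenvalues $0<\lambda_1\le\lambda_2\le\dots$. The coefficients satisfy $x_k'+\lambda_kx_k=f_k$. Squaring and integrating gives
\[
\int_0^t\bigl(|x_k'|^2+\lambda_k^2x_k^2\bigr)+\lambda_kx_k(t)^2
\le\lambda_kx_k(0)^2+\int_0^\infty f_k^2 .
\]
The right-hand sides do not depend on $t$, and their sum is $c(x_0,x_0)+\|f\|_{\rL^2(\R_+;Y)}^2$. This gives the estimate and the equation. It also shows that the expansion of $x$ converges in $Z$ uniformly in $t$, which gives the continuity.
\end{proof}

\end{document}
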